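\documentclass[11pt, a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Polynomial Plank Theorems via Weighted Maximizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the polynomial plank theorem of Glazyrin, Karasev and Polyanskii, the Euclidean unit ball contains a point at distance at least $1/n$ from any given real algebraic hypersurface of degree $n$. We determine what becomes of this theorem in normed spaces and in general convex bodies, the settings of Ball's plank theorem and of Bang's affine plank conjecture. In $d$-dimensional normed spaces, the optimal bound has order $1/(n\log(2\min\{n,d\}))$. Thus Ball's theorem has no polynomial extension, even up to a constant factor. A Banach space satisfies the theorem with a bound $c/n$ if and only if it is superreflexive. For arbitrary convex bodies in $\R^d$ we prove the bound $c/(n\sqrt d)$, and show that this order is attained by the simplex when $n\ge Cd^4$. The lower bounds come from maximizing the polynomial against suitably smooth weights. The extremal hypersurfaces are obtained by patching together oscillating polynomials. We also treat neighborhoods of unequal widths, and find the order of the optimal constant for every space $\ell_p^d$; for the cube, the loss is $\log\log d$.
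\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

The solution of the polarization problem by Mart\'inez and Ortega-Moreno \cite{MO} rests on the points at which a product of linear functions is locally maximal in modulus on an ellipsoid. These are the inverse eigenvectors of a Gram matrix, whose isotropic structure was described by Ambrus \cite{Ambrus}. Extremal points of this kind also underlie Ball's complex plank theorem \cite{BallComplex} and the proofs of the zone theorem for equal widths by Ortega-Moreno \cite{OM} and Zhao \cite{Zhao}. Glazyrin, Karasev and Polyanskii \cite{GKP} discovered that for plank problems in Euclidean space the factorization is irrelevant: $n$ hyperplanes may be replaced by any hypersurface of degree $n$.

The purpose of this article is to carry this theory from ellipsoids to arbitrary convex bodies. For hyperplanes, the answer is expected not to depend on the body at all. This is Ball's theorem \cite{BallSym} if the body is centrally symmetric, and Bang's affine plank conjecture \cite{Bang} in general. We show that for hypersurfaces it does depend on the body. We find the exact order of the loss, with and without symmetry, and we characterize the Banach spaces in which the loss is bounded.

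\medskip

We first fix the terminology. All normed spaces are real and nonzero. The closed unit ball of $X$ is $B_X$, and $\|\cdot\|_*$ is the norm of the dual space $X^*$. On $\R^d$, the Euclidean norm is $|\cdot|$ and its unit ball is $B_2^d$. The letters $c,C$ denote positive absolute constants, whose values may change between occurrences.

Polynomials are real-valued unless we say otherwise, and on infinite-dimensional spaces they are assumed to be continuous. We write $Z(P)$ for the real zero set of $P$. A zero $z$ has \emph{multiplicity at least $k$} if the restriction of $P$ to every line through $z$ vanishes there to order at least $k$. The distance from the empty set is $\infty$.

A convex body $K\subset\R^d$ is always considered together with the norm whose unit ball is $\frac12(K-K)$. In this norm, the closed $r$-neighborhood of a hyperplane is a plank of \emph{relative width} $r$: its width is $r$ times the width of $K$ in the same direction. The quantity that we study is
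\begin{equation}\label{eq:delta}
\delta_n(K)=\inf_P\ \sup_{x\in K}\ \dist\bigl(x,Z(P)\bigr),
\end{equation}
where $P$ runs over the nonzero polynomials of degree at most $n$. It is an affine invariant of $K$. For a Banach space $X$ of any dimension, $\delta_n(X)$ is defined by \eqref{eq:delta} with $K=B_X$. Equally spaced parallel hyperplanes show that always
\begin{equation}\label{eq:trivial}
\delta_n\le \frac1n .
\end{equation}

Bang's conjecture states that planks covering $K$ have total relative width at least $1$. Since planks may be subdivided, it is equivalent to the assertion that the infimum in \eqref{eq:delta} equals $1/n$ when $P$ is restricted to products of affine functions. The theorem of Glazyrin, Karasev and Polyanskii states that $\delta_n(B_2^d)=1/n$. Combined with John's theorem \cite{John}, it gives $\delta_n(K)\ge1/(n\sqrt d)$ for symmetric bodies, and $\delta_n(K)\ge1/(nd)$ in general.

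\medskip

Our first result settles the symmetric case up to absolute constants, for all degrees and dimensions.

\begin{theorem}[Polynomial plank theorem for normed spaces]\label{thm:symmetric}
Let $n\ge1$ and $1\le d\le\infty$. Every $d$-dimensional Banach space $X$ satisfies
\[
\delta_n(X)\ge\frac{c}{n\log(2\min\{n,d\})}.
\]
On the other hand,
\[
\delta_n(\ell_1^d)\le\frac{C}{n\log(2\min\{n,d\})}.
\]
\end{theorem}

Hence a hypersurface of degree $n$ can be denser in the cross-polytope, by an unbounded factor, than any union of $n$ hyperplanes. The spaces in which this cannot happen form a classical family. Recall that a Banach space is \emph{superreflexive} if every Banach space finitely representable in it is reflexive. By Enflo's theorem \cite{Enflo}, these are the spaces with an equivalent uniformly convex norm.

\begin{theorem}[Characterization of superreflexivity]\label{thm:superreflexive}
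A Banach space $X$ satisfies
\[
\inf_{n\ge1} n\,\delta_n(X)>0
\]
if and only if it is superreflexive. In every other Banach space, $n\,\delta_n(X)\to0$.
\end{theorem}

Without symmetry, the loss is a power of the dimension.

\begin{theorem}[Polynomial plank theorem for convex bodies]\label{thm:general}
Every convex body $K\subset\R^d$ satisfies
\[
\delta_n(K)\ge\frac{c}{n\sqrt d}
\]
for all $n\ge1$. If $S_d$ is a $d$-dimensional simplex and $n\ge78(d+1)^4$, then
\[
\delta_n(S_d)\le\frac{16\pi}{n\sqrt d}.
\]
\end{theorem}

Bakaev and Yehudayoff \cite{BY} proved that planks covering a convex body in $\R^d$ have total relative width at least $2/(1+\sqrt d)$. Their argument uses Bang's lemma and is specific to hyperplanes. Theorem~\ref{thm:general} extends their bound, up to a constant, to all hypersurfaces, and shows that in this generality it is optimal. We do not settle Bang's conjecture itself, as our extremal polynomials are not products of affine functions. Rather, the examples show that neither this conjecture nor Ball's theorem can be proved by an argument that uses only the degree of the product.

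\medskip

Section~\ref{section:maximizers} shows that a maximizer of $|P|e^{-nQ}$ is far from $Z(P)$ if $Q$ is smooth in an integral sense. The idea of combining a maximizer with a Bernstein-type estimate comes from \cite{OM,Zhao,GKP}. In Section~\ref{section:weights} we construct smooth weights that keep the maximizer inside a given body. Section~\ref{section:hypersurfaces} contains the examples. They are sums in which a different term dominates in each region, a device familiar from Viro's patchworking \cite{Viro}. The logarithm has a one-dimensional precursor in the Markov inequality of Nevai and Totik \cite{NT} for the weight $e^{-|t|}$. The theorems are deduced in Section~\ref{section:proof}. Sections~\ref{section:extensions} and~\ref{section:consequences} deal with unequal widths and with the spaces $\ell_p^d$.

\section{Maximizers of weighted polynomials}\label{section:maximizers}

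For a function $Q$ on a normed space $X$, put
\[
\Delta_vQ(x)=Q(x+v)+Q(x-v)-2Q(x).
\]
A nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ is a \emph{modulus} for $Q$ if $\Delta_vQ(x)\le\omega(\|v\|)$ for all $x,v\in X$. Note that only an upper bound is required.

\begin{lemma}\label{lemma:zerofree}
Let $\omega$ be a modulus for $Q:X\to\R$, let $P$ be a nonzero polynomial, and let $n\ge1$. Suppose that $x\in X$ satisfies
\begin{equation}\label{eq:almostmax}
|P(y)|e^{-nQ(y)}\le e^{1/40}\,|P(x)|e^{-nQ(x)}\quad\text{for all }y\in X.
\end{equation}
If $r>0$, the integer $k$ is positive, and
\[
10nr\int_r^\infty\frac{\omega(t)}{t^2}\dd t\le k,
\]
then $P$ has no zero of multiplicity at least $k$ within distance $r$ of $x$.
\end{lemma}

\begin{proof}
By \eqref{eq:almostmax}, $P(x)\ne0$. Suppose that $x+sv$ is such a zero, where $\|v\|=1$ and $0<s\le r$. The polynomial
\[
q(t)=\frac{P(x+tv)P(x-tv)}{P(x)^2}
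\]
satisfies $q(0)=1$, and $\log|q(t)|\le\frac1{20}+n\omega(|t|)$ for real $t$. For non-real $\zeta$ we have
\[
\log|q(\zeta)|\le\int_\R\log|q(t)|\,\frac{|\Im\zeta|}{\pi|t-\zeta|^2}\dd t,
\]
because the Poisson integral of $\log|t-w|$ equals $\max\{\log|\zeta-w|,\log|\zeta-\overline w|\}$.

Let $|\zeta|=2r$. The Poisson kernel has integral $1$, and it is at most $8r/(\pi t^2)$ when $|t|\ge4r$. Since $\omega(4r)\le4r\int_{4r}^\infty\omega(t)t^{-2}\dd t$ and $4+16/\pi<10$, it follows that
\[
\log|q(\zeta)|\le\frac1{20}+n\omega(4r)+\frac{16nr}{\pi}\int_{4r}^\infty\frac{\omega(t)}{t^2}\dd t\le\frac1{20}+k.
\]
By continuity this holds on the whole circle $|\zeta|=2r$. Now $q(\zeta)=(1-\zeta^2/s^2)^kq_1(\zeta)$ with a polynomial $q_1$, and $|1-\zeta^2/s^2|\ge3$ on that circle. The maximum principle gives
\[
1=|q_1(0)|\le e^{1/20}(e/3)^k<1,
\]
a contradiction.
\end{proof}

To locate the maximizer, we use Chebyshev's inequality \cite{Rivlin}: a univariate polynomial $p$ of degree at most $n$ satisfies
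\begin{equation}\label{eq:chebyshev}
|p(s)|\le e^{n\arcosh s}\max_{[-1,1]}|p|\qquad(s\ge1).
\end{equation}
Here $\arcosh s\le\min\{\log(2s),\sqrt{2(s-1)}\}$.

\medskip

Our weights are concave functions of smoothed distances. Suppose that $N\ge0$ has modulus $\sigma$, and that $\psi$ is concave, nondecreasing and $L$-Lipschitz on $[0,\infty)$. Bounding $\psi$ by a supporting line at $N(x)$ shows that $L\sigma$ is a modulus for $\psi\circ N$. If $N$ is also $1$-Lipschitz, then $1+N(x\pm v)\le(1+N(x))(1+\|v\|)$, and consequently
\begin{equation}\label{eq:logmodulus}
2\log(1+N)\quad\text{has the modulus}\quad\min\{2\sigma(t),\,4\log(1+t)\}.
\end{equation}
For later use, note that $\int_1^\infty4\log(1+t)\,t^{-2}\dd t=8\log2<6$.

The smoothing is done by Moreau's regularization, in the following dual form.

\begin{lemma}\label{lemma:smoothing}
Let $\|\cdot\|$ be a norm on $\R^d$, let $h\ge0$ be a convex function with $h(0)=0$, and let $\lambda>0$. Then
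\[
N(x)=\max_{\|u\|_*\le1}\bigl(\la u,x\ra-h(u)-\lambda|u|^2\bigr)
\]
is nonnegative, convex and $1$-Lipschitz with respect to $\|\cdot\|$, and $\Delta_vN\le|v|^2/(2\lambda)$.
\end{lemma}

\begin{proof}
Only the last assertion needs proof. Let the maxima defining $N(x+v)$ and $N(x-v)$ be attained at $u+w$ and $u-w$. Then $\|u\|_*\le1$, and the convexity of $h$ yields
\begin{align*}
N(x+v)+N(x-v)&\le2\bigl(\la u,x\ra-h(u)-\lambda|u|^2\bigr)+2\la w,v\ra-2\lambda|w|^2\\
&\le2N(x)+\frac{|v|^2}{2\lambda}.\qedhere
\end{align*}
\end{proof}

\section{Confining weights}\label{section:weights}

Let $K$ be a convex body or the unit ball of a Banach space. We call $K$ \emph{$\gamma$-avoiding} if for every $n\ge1$ and every nonzero polynomial $P$ of degree at most $n$, there is a point $x\in K$ such that
\[
\|x-z\|\ge\frac{\gamma k}{n}
\]
whenever $k\ge1$ and $z$ is a zero of $P$ of multiplicity at least $k$. This implies $\delta_n(K)\ge\gamma/n$.

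We begin with unit balls.

\begin{proposition}\label{prop:normed}
Let $X$ be a Banach space, and let $N:X\to[0,\infty)$ be a $1$-Lipschitz function with modulus $\sigma$ such that $\|x\|-1\le N(x)\le\|x\|$. For $0\le r\le1$, set
\[
I(r)=1+\int_r^1\frac{\sigma(t)}{t^2}\dd t.
\]
If $0<r\le1$ and $60nrI(r)\le1$, then $\delta_n(X)\ge r/9$. If $I(0)<\infty$, then $B_X$ is $\gamma$-avoiding with $\gamma=1/(540I(0))$.
\end{proposition}

\begin{proof}
Let $Q=2\log(1+N)$, and let $\omega$ be its modulus given by \eqref{eq:logmodulus}. Then
\[
\int_r^\infty\frac{\omega(t)}{t^2}\dd t\le6I(r).
\]
Let $P\neq0$ have degree at most $n$, and put $M=\sup_{B_X}|P|$. As $0\le Q\le\log4$ on $B_X$, the supremum of $|P|e^{-nQ}$ over $B_X$ lies between $4^{-n}M$ and $M$. If $\|y\|=s\ge1$, then $Q(y)\ge2\log s$, so \eqref{eq:chebyshev} on the line spanned by $y$ gives
\[
|P(y)|e^{-nQ(y)}\le(2/s)^nM.
\]
Therefore there is a point $x$ satisfying \eqref{eq:almostmax}, and $\|x\|\le8e^{1/40}<9$. By Lemma~\ref{lemma:zerofree}, there is no zero of multiplicity at least $k$ within distance $r$ of $x$, provided that $0<r\le1$ and $60nrI(r)\le k$.

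Both statements follow by applying this to $P(\cdot/9)$ and rescaling. For the second, take $r=k/(60nI(0))$, which is at most $1$ since multiplicities do not exceed $n$.
\end{proof}

For a non-symmetric body it is not enough to bound the norm of the maximizer, since $K$ may contain a homothet of $K-K$ only with ratio of order $1/d$. We push the maximizer into $K$ in stages. The steepest weights are made smooth on the scale on which they act, so that no logarithm is lost.

\begin{proposition}\label{prop:convex}
Every convex body $K\subset\R^d$ is $(c/\sqrt d)$-avoiding.
\end{proposition}

\begin{proof}
By John's theorem, we may assume that $B_2^d\subset K\subset dB_2^d$. Let $B=\frac12(K-K)$, and let $h$ be the support function of $K$. Then $B_2^d\subset B\subset dB_2^d\subset dK$ and $K\subset2B$. In particular,
\begin{equation}\label{eq:john}
|v|\le d\|v\|,\qquad|u|\le\|u\|_*,\qquad|u|\le h(u)\le2\|u\|_*.
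\end{equation}
For $i\ge0$, define
\[
a_i=\frac{4^{i-1}}{d},\qquad\tau_i=2^{-i-1},\qquad t_i=\frac14+\tau_i,\qquad K_i=t_iK+a_iB.
\]
Thus $K_0\subset K$, and $t_{i-1}=t_i+\tau_i$ for $i\ge1$. Fix $J$ with $a_J\ge33$. For $1\le i\le J$, let
\[
N_i(x)=\max_{\|u\|_*\le1}\Bigl(\la u,x\ra-t_ih(u)-\frac{\tau_i^2}{a_i}|u|^2\Bigr),\qquad
Q_i=\frac{12}{\sqrt{a_i}}\min\{N_i,a_i\}.
\]
In addition, let
\[
N_\infty(x)=\max_{\|u\|_*\le1}\Bigl(\la u,x\ra-\frac14h(u)-|u|^2\Bigr),\qquad Q_\infty=2\log(1+N_\infty),
\]
and put $t_\infty=1/4$. Each $N_i$, including $N_\infty$, is convex and vanishes on $t_iK\supset K/4$. Our weight is
\[
Q=Q_1+\dots+Q_J+Q_\infty.
\]
By \eqref{eq:john}, $N_\infty(y)\ge\|y\|-3/2$, and hence
\begin{equation}\label{eq:coercive}
Q_\infty(y)\ge2\log(\|y\|/2)\quad\text{whenever }\|y\|\ge1.
\end{equation}
So if $P\ne0$ has degree at most $n$, then $|P|e^{-nQ}$ attains its maximum at some point $x\in\R^d$. We will show that $x\in K$.

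\smallskip

We first claim that for $i\in\{1,\dots,J,\infty\}$ and $a>0$,
\begin{equation}\label{eq:chord}
x\in t_iK+aB\quad\Longrightarrow\quad Q_i(x)\le\arcosh(1+4a).
\end{equation}
Indeed, write $x=w+2a(z'-z)$ with $w\in t_iK$ and $z,z'\in K/4$. The point
\[
y=\frac{x+2az}{1+2a}=\frac{w+2az'}{1+2a}
\]
belongs to $[z,x]\cap t_iK$. Every $N_j$ vanishes at $z$, so by convexity $Q_j\le Q_j(x)$ on $[z,x]$. Moreover, $Q_i$ vanishes on $[z,y]$. Thus $Q\le Q(x)-Q_i(x)$ on $[z,y]$, and the maximality of $x$ implies
\[
\max_{[z,y]}|P|\le|P(x)|\,e^{-nQ_i(x)}.
\]
If $[z,y]$ is parametrized affinely by $[-1,1]$, then $x=y+2a(y-z)$ corresponds to $1+4a$. Now \eqref{eq:chord} follows from \eqref{eq:chebyshev}.

If $s=\|x\|\ge1$, then \eqref{eq:coercive} and \eqref{eq:chord}, with $i=\infty$ and $a=s$, give $s^2/4\le2+8s$. So $\|x\|<33$ in any case, and $x\in K_J$.

Suppose next that $x\in K_i$, where $1\le i\le J$. By \eqref{eq:chord}, $Q_i(x)\le\sqrt{8a_i}<3\sqrt{a_i}$, and therefore $N_i(x)\le a_i/4=a_{i-1}$. Let $\|u\|_*=1$. If $\tau_ih(u)\ge a_i$, then
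\[
\la u,x\ra\le t_ih(u)+a_i\le t_{i-1}h(u).
\]
Otherwise, \eqref{eq:john} gives $\tau_i^2|u|^2/a_i\le\tau_i^2h(u)^2/a_i\le\tau_ih(u)$, so that
\[
\la u,x\ra\le t_ih(u)+\tau_ih(u)+N_i(x)\le t_{i-1}h(u)+a_{i-1}.
\]
Hence $x\in K_{i-1}$. By descending induction, $x\in K_0\subset K$.

\smallskip

It remains to estimate the smoothness of $Q$. We have $d^2a_i/\tau_i^2=4^{3i-1}/a_i$. Lemma~\ref{lemma:smoothing}, \eqref{eq:john} and the bounds $0\le Q_i\le12\sqrt{a_i}$ show that for $1\le i\le J$, the function $Q_i$ has the modulus
\[
\omega_i(t)=\frac{24}{\sqrt{a_i}}\min\Bigl\{\frac{64^it^2}{a_i},\ t,\ a_i\Bigr\},
\]
for which
\[
\int_0^\infty\frac{\omega_i(t)}{t^2}\dd t=48\sqrt d\;2^{-i}\,(2+i\log64).
\]
By \eqref{eq:logmodulus}, $Q_\infty$ has the modulus $\min\{d^2t^2,4\log(1+t)\}$, and the corresponding integral is at most $7+8\log d$. Adding these up, we obtain a modulus $\omega$ for $Q$ with $\int_0^\infty\omega(t)t^{-2}\dd t\le C\sqrt d$. Lemma~\ref{lemma:zerofree}, applied with $r=k/(10Cn\sqrt d)$, completes the proof.
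\end{proof}

\section{Dense hypersurfaces}\label{section:hypersurfaces}

All our examples are products $FH$. The polynomial $F$ is a sum of oscillating terms, arranged so that the largest term at a given point oscillates rapidly there. This forces a nearby zero, unless two terms have comparable size. The points where that happens form a thin set, which we fill with the zeros of $H$.

The basic oscillating factor is the complex-valued polynomial
\[
E_m(t)=\prod_{j=1}^m\Bigl(1+\frac{\mathrm{i}\,mt}{j}\Bigr),\qquad t\in\R.
\]
Clearly $|E_m|\ge1$. Define $\varphi_m$ and $\theta_m$ by
\[
\log|E_m(t)|=\frac\pi2m|t|-m\varphi_m(|t|),\qquad\theta_m(t)=\sum_{j=1}^m\arctan\frac{mt}{j},
\]
so that $\theta_m$ is a continuous argument of $E_m$.

\begin{lemma}\label{lemma:hinge}
The function $\varphi_m$ is increasing, $\varphi_m(0)=0$, and
\begin{equation}\label{eq:phi}
\varphi_m(t+s)-\varphi_m(t)\ge s^2/4\qquad(t\ge0,\ 0\le s\le1).
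\end{equation}
If $1/m\le\tau\le1$ and $|t|\le\tau$, then
\begin{equation}\label{eq:theta}
\theta_m'(t)\ge\frac m2\log\frac1{2\tau}.
\end{equation}
\end{lemma}

\begin{proof}
For $t>0$,
\[
\varphi_m'(t)=\frac\pi2-\sum_{j=1}^m\frac{mt}{j^2+m^2t^2}\ge\frac\pi2-\int_0^m\frac{mt\dd y}{y^2+m^2t^2}=\arctan t.
\]
This gives \eqref{eq:phi}, as $\arctan t$ is increasing and is at least $t/2$ on $[0,1]$. For $|t|\le\tau$,
\[
\theta_m'(t)=\sum_{j=1}^m\frac{mj}{j^2+m^2t^2}\ge\sum_{j=\lceil m\tau\rceil}^m\frac m{2j}\ge\frac m2\log\frac{m+1}{\lceil m\tau\rceil}\ge\frac m2\log\frac1{2\tau}.\qedhere
\]
\end{proof}

Let $A_m$ be the Taylor polynomial of the exponential function of degree $24m$. Since $k!\ge(k/e)^k$ and $e\pi/24<1/e$, we have
\begin{equation}\label{eq:taylor}
|A_m(s)-e^s|\le e^{\pi m}(e\pi/24)^{24m}\le e^{-20m}\qquad(|s|\le\pi m).
\end{equation}
In particular, $A_m(s)>0$ and $|\log A_m(s)-s|\le1$ in this range.

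\medskip

The first two constructions are explicit. Both use the fact that every point of the body has a small coordinate.

\begin{proposition}\label{prop:crosspolytope}
If $d\ge16$ and $m\ge16d^7$, then $\delta_{26m}(\ell_1^d)\le4\pi/(m\log d)$.
\end{proposition}

\begin{proof}
Put $\eta=d^{-3}$ and $\rho=4\pi/(m\log d)$, so that $\rho\le\eta/2$. Let
\[
H(x)=\prod_{k<l}\ \prod_{|j|\le\eta/\rho}(x_k-x_l-j\rho)(x_k+x_l-j\rho),
\]
where $j$ runs over integers. Then $\deg H\le d^2(2\eta/\rho+1)\le m$. Every point $x$ with $\bigl||x_k|-|x_l|\bigr|\le\eta$ for some $k\ne l$ is within distance $\rho$ of $Z(H)$.

Next, consider the functions
\[
G_k(x)=E_m(x_k)\prod_{l\ne k}\cosh\Bigl(\frac\pi2mx_l\Bigr).
\]
The product of hyperbolic cosines is the average of $\exp\bigl(\frac\pi2m\sum_{l\ne k}\pm x_l\bigr)$ over all choices of signs. Replacing each exponential by $A_m$ turns $\Re\sum_kG_k$ into a polynomial $F$ of degree at most $25m$. For $\|y\|_1\le2$ we have $|E_m(y_k)|\le e^{\pi m}$, so by \eqref{eq:taylor},
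\begin{equation}\label{eq:approx}
\Bigl|F(y)-\Re\sum_kG_k(y)\Bigr|\le d\,e^{(\pi-20)m}<\frac12.
\end{equation}

Let $\|x\|_1\le1$, and suppose that the numbers $|x_l|$ differ pairwise by more than $\eta$. Let $|x_k|$ be the smallest of them, and consider the points $y=x+te_k$ with $|t|\le\rho$. They satisfy $|y_k|\le2/d$, and $|y_l|\ge|y_k|+\eta/2$ for $l\ne k$. Since
\[
e^{-m\varphi_m(|s|)}\le\frac{|E_m(s)|}{\cosh(\frac\pi2ms)}\le2e^{-m\varphi_m(|s|)},
\]
it follows from \eqref{eq:phi} that
\[
\frac{|G_l(y)|}{|G_k(y)|}\le2e^{-m\eta^2/16}\le2e^{-d}\le\frac1{2d}\qquad(l\ne k).
\]
Also, $|G_k(y)|\ge1$. By \eqref{eq:theta}, the argument of $G_k(y)$ grows with $t$ at a rate of at least $\frac m2\log(d/4)\ge\frac m4\log d$. So it increases by at least $2\pi$ along the segment, and $G_k$ takes both a positive and a negative real value there. At these two points, $\Re\sum_lG_l$ is at least $1/2$ and at most $-1/2$, respectively. By \eqref{eq:approx}, $F$ changes sign on the segment.

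Such points $x$ exist, for instance $x_l=l/d^2$, so $F\ne0$. Thus $FH$ is a nonzero polynomial of degree at most $26m$ with a zero within distance $\rho$ of every point of the unit ball.
\end{proof}

\begin{proposition}\label{prop:simplex}
If $m\ge26(d+1)^4$, then $\delta_{3m}(S_d)\le4\pi/(m\sqrt d)$.
\end{proposition}

\begin{proof}
We take $S_d=\{x\in[0,1]^{d+1}:\sum_kx_k=1\}$ and work in its affine hull. The associated norm is $\|\cdot\|_1$. Put $\eta=(d+1)^{-3}$ and $\rho=4\pi/(m\sqrt d)$, so that $\rho\le\eta/2$. With $T_m$ denoting the Chebyshev polynomial, let
\[
F(x)=\sum_k(1-x_k)^m\,T_m(1-2x_k),\qquad H(x)=\prod_{k<l}\ \prod_{|j|\le\eta/\rho}(x_k-x_l-j\rho).
\]
Then $\deg F\le2m$ and $\deg H\le(d+1)^2(\eta/\rho+1/2)\le m$. If two coordinates of $x$ differ by at most $\eta$, then $\dist(x,Z(H))\le\rho$.

Suppose that the coordinates of $x\in S_d$ differ pairwise by more than $\eta$. This is the case, for example, when $x$ is proportional to $(1,2,\dots,d+1)$. Let $x_k$ be the smallest coordinate, fix $l\ne k$, and consider $y=x+t(e_k-e_l)$ for $0\le t\le\rho/2$. These points lie in $S_d$, within distance $\rho$ of $x$. They satisfy $y_k\le1/d$, and $y_j\ge y_k+\eta/2$ for $j\ne k$. Hence the terms of $F(y)$ with index different from $k$ have total modulus at most
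\[
d\,e^{-m\eta/2}(1-y_k)^m<(1-y_k)^m.
\]
On the other hand, $T_m(1-2s)=\cos(2m\arcsin\sqrt s)$, and the derivative of $2m\arcsin\sqrt s$ is at least $m\sqrt d$ for $0<s<1/d$. So $T_m(1-2y_k)$ takes both values $\pm1$ along the segment, and $F$ changes sign there. In particular $F\neq0$, and $FH$ has the required properties.
\end{proof}

In a general normed space, the terms tie along curved hypersurfaces. The next lemma takes the place of the explicit factor $H$.

\begin{lemma}\label{lemma:thin}
Let $h\ne0$ be a polynomial on a finite-dimensional normed space $X$, and let $\gamma>0$. There is an open set $U\supset Z(h)\cap B_X$ with the following property. For every sufficiently small $\rho>0$, some polynomial $H\ne0$ of degree at most $\gamma/\rho$ satisfies $\dist(x,Z(H))\le\rho$ for all $x\in U$.
\end{lemma}

\begin{proof}
We use induction on $D=\deg h$. If $D=0$, take $U=\emptyset$ and $H=1$. Otherwise, choose a unit vector $v$ for which the directional derivative $h'=\partial_vh$ is a nonzero polynomial. Let $U'$ and $H'$ be given by the induction hypothesis for $h'$ and $\gamma/2$.

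The set $W=(Z(h)\cap B_X)\setminus U'$ is compact and disjoint from $Z(h')$. So there are $b,r>0$ such that $|h'|\ge b$ within distance $2r$ of $W$. Put
\[
U''=\Bigl\{x:\ \dist(x,W)<r,\ |h(x)|<\frac{\gamma b}{8D}\Bigr\},\qquad H''=\prod_{|j|\le\gamma/(8D\rho)}(h-jb\rho).
\]
If $x\in U''$ and $\rho\le r$, then on the segment $[x-\rho v,x+\rho v]$ the polynomial $h$ takes every value within $b\rho$ of $h(x)$. Therefore $H''$ has a zero on this segment. Finally, $\deg H''\le\gamma/(4\rho)+D\le\gamma/(2\rho)$ for small $\rho$. Take $U=U'\cup U''$ and $H=H'H''$.
\end{proof}

For a complex-valued polynomial $G$ with $G(x)\ne0$, we write $\mathrm d\arg G(x)\in X^*$ for the functional $v\mapsto\Im\bigl(\partial_vG(x)/G(x)\bigr)$.

\begin{lemma}\label{lemma:patch}
Let $G_1,\dots,G_s$ be complex-valued polynomials of degree at most $k$ on a finite-dimensional normed space $X$, without a common zero in $B_X$, and let $k\ge1$, $L>0$. Suppose that
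\[
\|\mathrm d\arg G_j(x)\|_*\ge Lk\quad\text{whenever }x\in B_X\text{ and }|G_j(x)|=\max_i|G_i(x)|.
\]
Then $\limsup_{n\to\infty}n\,\delta_n(X)\le4\pi/L$.
\end{lemma}

\begin{proof}
If several of the real polynomials $|G_i|^2$ coincide, we keep only one of the corresponding $G_i$; this preserves the hypotheses. Then
\[
h=\prod_{i<j}\bigl(|G_i|^2-|G_j|^2\bigr)
\]
is a nonzero polynomial. Let $U$ be given by Lemma~\ref{lemma:thin} with $\gamma=2\pi/L$. For a large integer $M$, put $\rho=2\pi/(MLk)$, and let $H$ be the corresponding polynomial. Its degree is at most $Mk$.

At each point $x$ of the compact set $B_X\setminus U$, a unique index $j$ maximizes $|G_j(x)|$. By compactness, there are $r>0$ and $\kappa<1$, independent of $x$, such that $\|y-x\|\le r$ implies $G_j(y)\ne0$,
\[
|G_i(y)|\le\kappa|G_j(y)|\quad(i\ne j),\qquad\text{and}\qquad\|\mathrm d\arg G_j(y)-\mathrm d\arg G_j(x)\|_*\le Lk/2.
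\]
Let $M$ be so large that $\rho\le r$ and $s\kappa^M<1$, and put $F=\Re\sum_iG_i^M$. Choose a unit vector $v$ on which $\mathrm d\arg G_j(x)$ is at least $Lk$. Along $[x-\rho v,x+\rho v]$, the argument of $G_j^M$ increases by at least $2\pi$. So $G_j^M$ takes both a positive and a negative real value, and at these points $F$ has the same sign as $G_j^M$. Thus $F\ne0$ and $\dist(x,Z(F))\le\rho$. If $B_X\setminus U$ is empty, we take $F=1$ instead.

The polynomial $FH$ shows that $\delta_{2Mk}(X)\le2\pi/(MLk)$ for all large $M$. The claim follows since $\delta_n$ is nonincreasing in $n$.
\end{proof}

An \emph{$\eps$-tree of depth $m$} is a family of vectors $f_\alpha$, indexed by the words $\alpha$ of length $|\alpha|\le m$ in the letters $+$ and $-$, such that for $|\alpha|<m$,
\[
f_{\alpha\pm}=f_\alpha\pm g_\alpha\quad\text{with a vector $g_\alpha$ of norm at least }\eps.
\]
We shall also use that
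\begin{equation}\label{eq:quotient}
\delta_n(X)\le\delta_n(Y)\quad\text{if $Y$ is a quotient of }X.
\end{equation}
Indeed, the quotient map $\Pi$ sends $B_X$ into $B_Y$, and $\dist(x,Z(P\circ\Pi))=\dist(\Pi x,Z(P))$.

\begin{proposition}\label{prop:tree}
Let $X$ be a Banach space. If $B_{X^*}$ contains an $\eps$-tree of depth $m\ge2$, then
\[
\limsup_{n\to\infty}n\,\delta_n(X)\le\frac{C}{\eps\log m}.
\]
\end{proposition}

\begin{proof}
We have $\eps\le\|g_\alpha\|_*\le1$, so by \eqref{eq:trivial} we may assume that $m\ge160^2$. By \eqref{eq:quotient}, we may factor out the common kernel of the functionals $f_\alpha$, and assume that $X$ is finite-dimensional. For $|\alpha|<m$, let
\[
G_\alpha(x)=e^{-8|\alpha|}\,A_m\Bigl(\frac\pi2mf_\alpha(x)\Bigr)\,E_m\bigl(g_\alpha(x)\bigr).
\]
These polynomials have degree at most $25m$. By \eqref{eq:taylor}, for $x\in B_X$ they satisfy
\begin{align}
\log|G_\alpha(x)|&\ge\frac\pi2mf_\alpha(x)-8|\alpha|-1,\label{eq:lowerG}\\
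\log|G_\alpha(x)|&\le\frac\pi2m\bigl(f_\alpha(x)+|g_\alpha(x)|\bigr)-m\varphi_m\bigl(|g_\alpha(x)|\bigr)-8|\alpha|+1.\label{eq:upperG}
\end{align}

Fix $x\in B_X$, and let $\alpha$ maximize $|G_\alpha(x)|$. Choose $\beta\in\{\alpha+,\alpha-\}$ so that
\[
f_\beta(x)=f_\alpha(x)+|g_\alpha(x)|.
\]
This number is at most $1$. Comparing \eqref{eq:upperG} with \eqref{eq:lowerG} for the empty word, we get $8|\alpha|\le\pi m+2$. Hence $|\beta|<m$, and $G_\beta$ is one of our polynomials. Comparing \eqref{eq:upperG} with \eqref{eq:lowerG} for $\beta$, we get $m\varphi_m(|g_\alpha(x)|)\le10$. By \eqref{eq:phi},
\[
|g_\alpha(x)|\le\sqrt{40/m}.
\]
The factor involving $A_m$ is positive near $x$, so \eqref{eq:theta} gives
\[
\|\mathrm d\arg G_\alpha(x)\|_*=\theta_m'\bigl(g_\alpha(x)\bigr)\,\|g_\alpha\|_*\ge\frac{\eps m}4\log\frac m{160}\ge\frac{\eps m}8\log m.
\]
Thus Lemma~\ref{lemma:patch} applies with $k=25m$ and $L=\eps\log m/200$.
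\end{proof}

\section{Proof of the polynomial plank theorems}\label{section:proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
We apply Proposition~\ref{prop:normed} twice. First let $N(x)=\|x\|$, with $\sigma(t)=2t$. Then $I(r)=1+2\log(1/r)$. The condition $60nrI(r)\le1$ holds for $r=c/(n\log2n)$ if $c$ is small enough, and so
\[
\delta_n(X)\ge\frac c{n\log2n}.
\]

If $d<\infty$, then by John's theorem we may identify $X$ with $\R^d$ so that $\|v\|\le|v|\le\sqrt d\,\|v\|$. Then $|u|\le\|u\|_*$. Let $N$ be given by Lemma~\ref{lemma:smoothing} with $h=0$ and $\lambda=1$. It satisfies $\|x\|-1\le N(x)\le\|x\|$, and it has the modulus $\sigma(t)=\min\{2t,dt^2/2\}$. Hence $I(0)\le3/2+2\log d$, and
\begin{equation}\label{eq:avoidlog}
B_X\text{ is }(c/\log2d)\text{-avoiding}.
\end{equation}
The two estimates together give the lower bound.

For the upper bound, put $d'=\min\{d,\lfloor(n/416)^{1/7}\rfloor\}$. If $d'<16$, then $\min\{n,d\}\le C$, and \eqref{eq:trivial} suffices. Otherwise, $\log d'\ge c\log(2\min\{n,d\})$, and $m=\lfloor n/26\rfloor$ is at least $16(d')^7$. As $\ell_1^{d'}$ is a quotient of $\ell_1^d$, Proposition~\ref{prop:crosspolytope} and \eqref{eq:quotient} yield
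\[
\delta_n(\ell_1^d)\le\frac{4\pi}{m\log d'}\le\frac C{n\log(2\min\{n,d\})}.\qedhere
\]
\end{proof}

For Theorem~\ref{thm:superreflexive}, we need two classical facts. James \cite{James} proved that $X$ is superreflexive if and only if $X^*$ is, and that a Banach space fails to be superreflexive if and only if, for some $\eps>0$, its unit ball contains $\eps$-trees of every finite depth. Pisier \cite{Pisier} proved that every superreflexive space has an equivalent norm which is $p$-uniformly smooth for some $1<p\le2$. This means (see also \cite{BCL}) that for some $\beta\ge1$,
\begin{equation}\label{eq:psmooth}
\|x+v\|^p+\|x-v\|^p\le2\|x\|^p+2\|\beta v\|^p\qquad\text{for all }x,v.
\end{equation}

\begin{lemma}\label{lemma:psmooth}
If the norm of $X$ satisfies \eqref{eq:psmooth}, then $B_X$ is $\gamma$-avoiding with
\[
\gamma=\frac{c\,(p-1)}{1+\log\beta}.
\]
\end{lemma}

\begin{proof}
The function $N(x)=(1+\|x\|^p)^{1/p}-1$ is nonnegative and $1$-Lipschitz, and it lies between $\|x\|-1$ and $\|x\|$. Since $s\mapsto(1+s)^{1/p}$ is concave, increasing and $1$-Lipschitz, $N$ has the modulus $\sigma(t)=\min\{2t,2(\beta t)^p\}$. Splitting the integral at $t=\beta^{-p/(p-1)}$, we find that
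\[
I(0)=1+\frac{2+2p\log\beta}{p-1}.
\]
Proposition~\ref{prop:normed} gives the result.
\end{proof}

The avoiding property is stable under renorming. Namely, if $\|\cdot\|\le\|\cdot\|'\le M\|\cdot\|$ and the unit ball of $\|\cdot\|'$ is $\gamma$-avoiding, then the same points $x$ show that the unit ball of $\|\cdot\|$ is $(\gamma/M)$-avoiding.

\begin{proof}[Proof of Theorem~\ref{thm:superreflexive}]
If $X$ is superreflexive, then Pisier's theorem and Lemma~\ref{lemma:psmooth} show that $B_X$ is $\gamma$-avoiding for some $\gamma>0$. So $n\,\delta_n(X)\ge\gamma$ for all $n$.

Otherwise, James's theorem provides an $\eps>0$ such that $B_{X^*}$ contains $\eps$-trees of every depth $m$. Letting $m\to\infty$ in Proposition~\ref{prop:tree}, we conclude that $n\,\delta_n(X)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The lower bound is contained in Proposition~\ref{prop:convex}. For the upper bound, apply Proposition~\ref{prop:simplex} with $m=\lfloor n/3\rfloor\ge n/4$.
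\end{proof}

\section{Extensions}\label{section:extensions}

Plank theorems are usually stated for planks of different widths. Since we have kept track of multiplicities, our lower bounds extend to this setting by raising the polynomials to suitable powers. The same device was used on the Euclidean sphere in \cite{GKP2}.

\begin{theorem}[Coverings by neighborhoods of hypersurfaces]\label{thm:weighted}
Let $K$ be a convex body in $\R^d$ or the unit ball of a Banach space. Let $P_1,\dots,P_s$ be nonconstant polynomials, let $r_1,\dots,r_s>0$, and suppose that
\[
K\subset\bigcup_{j}\bigl\{x:\ \dist(x,Z(P_j))\le r_j\bigr\}.
\]
Then $\sum_jr_j\deg P_j\ge\gamma$, where one may take
\begin{itemize}
\item $\gamma=c/\sqrt d$, if $K\subset\R^d$ is an arbitrary convex body;
\item $\gamma=c/\log2d$, if $K\subset\R^d$ is centrally symmetric;
\item $\gamma=\gamma(X)>0$, if $K$ is the unit ball of a superreflexive space $X$.
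\end{itemize}
The first two bounds are optimal up to the value of $c$, and the third fails in every Banach space that is not superreflexive.
\end{theorem}

\begin{proof}
In each case $K$ is $\gamma$-avoiding, by Proposition~\ref{prop:convex}, by \eqref{eq:avoidlog}, and by the proof of Theorem~\ref{thm:superreflexive}, respectively. Suppose that $\sum_jr_j\deg P_j<\gamma$. Choose positive integers $k_j$ and $M$ such that $k_j/M>r_j$ for every $j$, while
\[
n:=\sum_jk_j\deg P_j\le\gamma M.
\]
Every zero of $P_j$ is a zero of $\prod_iP_i^{k_i}$ of multiplicity at least $k_j$. Hence some $x\in K$ satisfies
\[
\dist(x,Z(P_j))\ge\frac{\gamma k_j}n\ge\frac{k_j}M>r_j
\]
for all $j$, contrary to the assumption. Optimality holds already for $s=1$, by Theorems~\ref{thm:symmetric}--\ref{thm:general}.
\end{proof}

\section{Consequences}\label{section:consequences}

The loss in a particular space is measured by
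\[
\Lambda(X)=\sup_{n\ge1}\frac1{n\,\delta_n(X)}\in[1,\infty].
\]
Thus $\Lambda(\ell_2^d)=1$ by \cite{GKP}. The estimates obtained from smoothness and from trees match on the whole scale of $\ell_p$-spaces. Below, $\asymp$ denotes equality up to absolute constant factors.

\begin{corollary}\label{cor:lp}
For every $d\ge1$,
\[
\Lambda(\ell_p^d)\asymp
\begin{cases}
\min\bigl\{\frac1{p-1},\ \log2d\bigr\}&\text{if }1\le p\le2,\\[4pt]
\log\min\{p,\ 2+\log d\}&\text{if }2\le p\le\infty.
\end{cases}
\]
In particular, as $d\to\infty$, the loss has order $\log d$ for the cross-polytope and order $\log\log d$ for the cube.
\end{corollary}

\begin{proof}
Let $q$ be the exponent conjugate to $p$. In both cases below, if the depth $m$ of the tree is less than $2$, then the lower bound follows from $\Lambda\ge1$.

Suppose that $p\le2$. For $p>1$, Clarkson's inequality is \eqref{eq:psmooth} with $\beta=1$ (see \cite{BCL}). So the upper bound follows from Lemma~\ref{lemma:psmooth} and Theorem~\ref{thm:symmetric}. For the lower bound, let $m=\lfloor\min\{d,e^q\}\rfloor$. The vectors
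\[
f_\alpha=m^{-1/q}\sum_{i\le|\alpha|}\alpha_ie_i
\]
form a $(1/e)$-tree of depth $m$ in the unit ball of $\ell_q^d$. Proposition~\ref{prop:tree} gives $\Lambda(\ell_p^d)\ge c\log m$, which is the claim because $q\asymp1/(p-1)$.

Suppose that $p\ge2$. For finite $p$, the norm of $\ell_p$ satisfies \eqref{eq:psmooth} with exponent $2$ and $\beta=\sqrt{p-1}$, by \cite{BCL}. Hence $\Lambda(\ell_p^d)\le C\log p$. If $p>p_0=2+\log d$, then the norms of $\ell_p^d$ and $\ell_{p_0}^d$ differ by a factor of at most $e$, so $\Lambda(\ell_p^d)\le C\log p_0$.

For the lower bound, let $m=\lfloor\min\{p,\log_2d\}\rfloor$, and label $2^m$ of the coordinates by the words of length $m$. Let $f_\alpha$ equal $2^{|\alpha|-m}$ on the coordinates whose label begins with $\alpha$, and $0$ elsewhere. Then $f_\alpha$ is the midpoint of $f_{\alpha+}$ and $f_{\alpha-}$, the vectors $g_\alpha$ and $f_\alpha$ have the same norm, and
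\[
\|f_\alpha\|_q=2^{-(m-|\alpha|)/p}\in[1/2,1].
\]
This is a $(1/2)$-tree of depth $m$ in the unit ball of $\ell_q^d$, so again $\Lambda(\ell_p^d)\ge c\log m$.
\end{proof}

Theorem~\ref{thm:symmetric} is sharp for all pairs $(n,d)$, whereas Theorem~\ref{thm:general} is shown to be sharp only when $n\ge Cd^4$. We do not know the order of $\delta_n(S_d)$ when the dimension is large compared with the degree.

\end{document}
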